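\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mean estimation in general norms\\ beyond the empirical mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
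The estimator of Lugosi and Mendelson recovers the mean of a heavy-tailed random vector, in any norm, with the expected error of the empirical mean plus a sub-Gaussian deviation term. We show that the empirical mean may be replaced here by any procedure that works with constant confidence under martingale noise with a small drift. For martingale noise, the method gives the optimal dependence on the confidence for every norm. For i.i.d.\ samples with unknown covariance, it removes the Rademacher average from the bound for $p$-concave unconditional norms and for Schatten norms. It also determines the minimax accuracy for every symmetric norm, which was open at high confidence even for $\ell_p$. Some structure is needed: for norms built from Reed--Muller codes, the Gaussian rate in $\R^d$ is out of reach until the sample size is $d^{1-o(1)}$.
\end{abstract}

\section{Introduction}

This note concerns the accuracy with which the mean of a heavy-tailed random vector can be estimated in a given norm $\|\cdot\|$ on $\R^d$. Let $X$ have mean $\mu$ and covariance $\Sigma$, and let $X_1,\dots,X_N$ be independent copies of $X$. Given $\delta\in(0,1/4]$, we look for an estimator $\wh\mu_N$ whose error $\|\wh\mu_N-\mu\|$ is small with probability $1-\delta$.

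Write $|\cdot|$ for the Euclidean norm, ${\cal B}^\circ$ for the dual unit ball, and $G$ for the centred Gaussian vector with covariance $\Sigma$. With independent random signs $\varepsilon_i$, put
\[
R=\sup_{t\in{\cal B}^\circ}|\Sigma^{1/2}t|\qquad\text{and}\qquad Y_N=\frac1{\sqrt N}\sum_{i=1}^N\varepsilon_i(X_i-\mu).
\]
The letters $c,c_0$ and the symbols $\lesssim,\asymp$ refer to absolute constants, which we do not optimize. Estimators may use internal randomness.

The natural target is the \emph{Gaussian rate}
\[
\rho=\frac{\E\|G\|+R\sqrt{\log(1/\delta)}}{\sqrt N}.
\]
By Anderson's lemma, the minimax accuracy for Gaussian data is the $(1-\delta)$-quantile of $\|G\|/\sqrt N$, which is of order $\rho$; see also \cite{DL}. In the other direction, the main theorem of Lugosi and Mendelson \cite{LM}, as sharpened by Depersin and Lecu\'e \cite{DL}, gives an estimator that needs no information on the distribution and, for $N\ge c\log(1/\delta)$, has accuracy
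\begin{equation}\label{eq:LM}
\frac c{\sqrt N}\Big(\E\|Y_N\|+R\sqrt{\log(1/\delta)}\Big)
\end{equation}
with probability $1-\delta$.

The first term of \eqref{eq:LM} is, up to a constant, the expected error of the empirical mean, and it can be far too large. Suppose that $X$ is uniform on $\{\pm\sqrt{dN}e_j:j\le d\}$ with probability $1/N$ and is zero otherwise. Then $\Sigma=I$, and in the $\ell_4$ norm $\E\|Y_N\|\gtrsim d^{1/2}$ while $\E\|G\|\asymp d^{1/4}$, whatever $N$ is. Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and Zhivotovskiy \cite{ACHLZ} showed that the coordinate-wise median-of-means is optimal in expectation for $\ell_p$. They also showed that it can be suboptimal at high confidence, and they left the high-confidence problem open, apart from $p=\infty$. This suggests the following question.

\begin{tcolorbox}
\begin{question}\label{qu}
Can the first term of \eqref{eq:LM} be replaced by the constant-confidence error of a better procedure, with the second term unchanged? For which norms does this lead to the Gaussian rate?
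\end{question}
\end{tcolorbox}

We ask of the better procedure only that it tolerate some dependence. Call $Z_1,\dots,Z_n$ a \emph{$(\mu,\Sigma,\theta)$-sequence} if
\[
Z_j=\mu+\Sigma^{1/2}h_j+\xi_j,
\]
where, for some filtration, the $\xi_j$ are martingale differences with conditional covariances $\preceq\Sigma$, and the $h_j$ are predictable with $n^{-1}\sum_j\E|h_j|^2\le\theta^2$. An i.i.d.\ sample is a $(\mu,\Sigma,0)$-sequence. For a procedure $\psi:(\R^d)^n\to\R^d$, let $\err(\psi,\Sigma,\theta)$ be the least $\epsilon$ such that
\[
\PROB\big(\|\psi(Z_1,\dots,Z_n)-\mu\|\le\epsilon\big)\ge3/4
\]
for every $\mu$ and every $(\mu,\Sigma,\theta)$-sequence. Our estimator uses $\psi$ as a black box.

\begin{tcolorbox}
\begin{itemize}
\item Put $n=\lfloor N/40\rfloor$, $k=\lceil\log(4/\delta)\rceil$ and $L=\lceil e^{40k}\rceil$.
\item Toss a fair coin for each of $X_1,\dots,X_{20n}$, and apply $\psi$ to the first $n$ points that receive heads (return $0$ if there are fewer). Repeat this $L$ times with fresh coins to get candidates $y_1,\dots,y_L$. Let $y_0$ be the estimator of \eqref{eq:LM}, run on the same $20n$ points with confidence $1-e^{-k}$.
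\item For each pair $a,b$ choose $t_{ab}\in{\cal B}^\circ$ with $\inr{t_{ab},y_a-y_b}=\|y_a-y_b\|$. From the remaining points, compute the median-of-means estimate $\wh m_{ab}$ of $\inr{t_{ab},\mu}$ with $k$ blocks.
\item Let $\wh\mu_N$ be a candidate $y$ that minimizes $\max_{a,b}|\inr{t_{ab},y}-\wh m_{ab}|$.
\end{itemize}
\end{tcolorbox}

The estimator depends only on $\psi$, $\delta$ and the norm. Here is the main result.

\begin{theorem}\label{thm:main}
Let $N\ge c\log(1/\delta)$. For every norm, every $\psi$ and every $X$ with finite covariance, with probability at least $1-\delta$,
\[
\|\wh\mu_N-\mu\|\le\min\left\{3\,\err\Big(\psi,2\Sigma,2\sqrt{k/n}\Big),\ \frac{c\,\E\|Y_N\|}{\sqrt N}\right\}+cR\sqrt{\frac{\log(1/\delta)}N}.
\]
\end{theorem}

When a bound on the covariance is known, the drift can be eliminated and the statement becomes two-sided. Fix $\Sigma$, and let $\mm(N,\delta)$ be the minimax accuracy, at confidence $1-\delta$, over all $\mu$ and all $(\mu,\Sigma,0)$-sequences of length $N$.

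\begin{theorem}\label{thm:mart}
For every norm, every $\Sigma$ and $N\ge c\log(1/\delta)$,
\[
\mm(N,\tfrac14)+R\sqrt{\frac{\log(1/\delta)}N}\ \lesssim\ \mm(N,\delta)\ \lesssim\ \mm(\lfloor N/40\rfloor,\tfrac14)+R\sqrt{\frac{\log(1/\delta)}N}.
\]
\end{theorem}

We now return to i.i.d.\ samples and to the second half of Question \ref{qu}. A norm is \emph{unconditional} if it is invariant under sign changes of the coordinates, and \emph{symmetric} if it is also invariant under permutations. An unconditional norm is \emph{$p$-concave with constant $M$} if every random vector $W$ satisfies
\[
(\E\|W\|^p)^{1/p}\le M\big\|\big((\E|W_j|^p)^{1/p}\big)_{j\le d}\big\|.
\]
For unconditional norms, $p$-concavity for some $p<\infty$ is equivalent to finite cotype \cite{LT}.

\begin{theorem}\label{thm:gauss}
Let $2\le p<\infty$ and $N\ge c(p+\log(1/\delta))$. Suppose that either
\begin{itemize}
\item[(a)] the norm is unconditional and $p$-concave with constant $M$, and $v=M\|(\Sigma_{jj}^{1/2})_{j\le d}\|$; or
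\item[(b)] the norm is the Schatten $p$-norm on symmetric $D\times D$ matrices, and $v=\|(\E(X-\mu)^2)^{1/2}\|$.
\end{itemize}
There is an estimator, depending only on the norm, $p$ and $\delta$, such that for every $X$ with finite covariance, with probability at least $1-\delta$,
\[
\|\wh\mu_N-\mu\|\le\frac c{\sqrt N}\Big(\sqrt p\,v+R\sqrt{\log(1/\delta)}\Big).
\]
\end{theorem}

Jensen's inequality gives $v\lesssim M\,\E\|G\|$ in (a) and $v\le(\E\|G\|^2)^{1/2}\lesssim\E\|G\|$ in (b). Thus $\E\|Y_N\|$ disappears, and the Gaussian rate holds for every covariance, with a constant that depends only on $p$ and $M$. For $\ell_p$ one has
\[
\sqrt p\,v\asymp(\E\|G\|^p)^{1/p}\lesssim\E\|G\|+R\sqrt p,
\]
so the constant is absolute once $\delta\le e^{-p}$. For the spectral norm, (b) with $p\asymp\log(2D)$ gives accuracy of order
\begin{equation}\label{eq:op}
\sqrt{\frac{\|\E(X-\mu)^2\|\log(2D)}N}+\sqrt{\frac{\sup_{|w|=1}\mathrm{Var}\inr{Xw,w}\,\log(1/\delta)}N}.
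\end{equation}
Rectangular matrices are covered by the usual symmetric dilation.

For symmetric norms we find the optimal accuracy at every sample size. Let $\epsilon^*(N,\delta)$ be the minimax accuracy over i.i.d.\ samples with covariance $\preceq I$. (Requiring the covariance to equal $I$ changes none of the results: add an independent centred vector that vanishes with probability close to one.) In statements about $\epsilon^*$, the quantities $G$, $R$ and $\rho$ refer to $\Sigma=I$. Put $q=2\lceil N/2\rceil$ and
\[
H_N=\sup\Big\{\|x\|:\ \sum_j|x_j|^q\le d,\ \ |x_j|\ge2\text{ whenever }x_j\ne0\Big\}.
\]

\begin{theorem}\label{thm:sym}
For every symmetric norm, all $N,d\ge1$ and $\frac14e^{-c_0N}\le\delta\le\frac14$,
\[
\epsilon^*(N,\delta)\asymp\rho+H_N.
\]
In particular, $\epsilon^*(N,\delta)\asymp\rho$ whenever $N>\log_2d$.
\end{theorem}

\begin{corollary}\label{cor:lp}
For the $\ell_p$ norm, $1\le p\le\infty$, in the same range,
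\[
\epsilon^*(N,\delta)\asymp d^{1/s}\sqrt{\frac sN}+d^{(1/p-1/2)_+}\sqrt{\frac{\log(1/\delta)}N},\qquad s=\min\{p,\log(ed),q\}.
\]
\end{corollary}

One might now expect a logarithmic sample size to give the Gaussian rate for all norms. In fact the threshold is almost linear in the dimension, and if the covariance is unknown there is no threshold at all.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[(a)] For every norm, $\epsilon^*(N,\delta)\asymp\rho$ if $N\ge c(d+\log(1/\delta))$.
\item[(b)] Let $d\ge2$ and $0<\gamma\le1$ satisfy $d^{\gamma^2/9}\ge32\log d$. For each $N\le d^{1-\gamma}$ there is a norm on $\R^d$ with
\[
\epsilon^*(N,\tfrac14)\ge\frac{d^{\gamma^2/18}}{24\sqrt{\log d}}\cdot\frac{\E\|G\|}{\sqrt N}.
\]
\item[(c)] Let $d\ge c$ and $N\ge\log d$. For every estimator there is a distribution on $\R^d$, with associated Gaussian vector $G$, under which the $\ell_\infty$ error is at least
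\[
c_0\sqrt{\frac{\log d}{\log\log d}}\cdot\frac{\E\|G\|_\infty}{\sqrt N}
\]
with probability greater than $1/4$.
\end{itemize}
\end{theorem}

The factor in (b) is unbounded even for $N$ as large as $d\exp(-6\sqrt{\log d\log\log d})$. Part (c), with $p=\log d$, shows that the factor $\sqrt p$ in Theorem \ref{thm:gauss} is necessary up to $\sqrt{\log p}$.

Three things are not settled here. We do not know whether Theorem \ref{thm:mart} holds for every norm with the i.i.d.\ minimax accuracy in place of $\mm$. Parts (a) and (b) of Theorem \ref{thm:lower} leave a gap of $d^{o(1)}$ in the sample size. Finally, we do not treat $\log(1/\delta)\ge c_0N$; sub-Gaussian bounds fail even on the line once $\log(1/\delta)$ is much larger than $N$ \cite{DLLO}.

\subsection*{Related work}

The closest work is \cite{ACHLZ}. It shows that the first term of Corollary \ref{cor:lp} is the minimax expected error, and it solves the case $p=\infty$ for all $\delta$. From it we take the choice of about $p$ blocks for the coordinate-wise median-of-means, the moment bound for the median, and the exponent $q$. Our lower bound by $H_N$ extends its lower bound for $\ell_\infty$.

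The classical way of raising the confidence of a black box is to take a metric median of $\log(1/\delta)$ independent runs; see Minsker \cite{Min15} and Hsu and Sabato \cite{HS}. This divides the sample size by $\log(1/\delta)$, and so typically multiplies the whole error by $\sqrt{\log(1/\delta)}$. For the spectral norm, Minsker \cite{Min18} proved a bound like \eqref{eq:op} in which $\log(1/\delta)$ multiplies the larger quantity $\|\E(X-\mu)^2\|$.

Bartl and Mendelson \cite{BM} obtained Gaussian rates in uniform mean estimation by combining generic chaining with one-dimensional estimators, given an oracle for $L_2$ distances. Theorem \ref{thm:lower}(a) is their argument applied to a net, and is included for comparison only.

The last step of our estimator is the minimum-distance selection of Yatracos \cite{Yat}. Conditioning on the bad event and using the chain rule for entropy, as we do in Lemma \ref{lem:key}, goes back to Marton \cite{Mar}.

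\section{From constant confidence to high confidence}

We begin with the standard median-of-means estimate. Splitting a sequence of length $n$ into $s\le n$ blocks always means taking consecutive blocks of length $m=\lfloor n/s\rfloor\ge n/(2s)$ and discarding what is left.

\begin{lemma}\label{lem:mom}
Let $M_1,\dots,M_s$ be the block averages of real martingale differences with conditional variances at most $\sigma^2$. For $\lambda\ge1$ and $l>0$,
\[
\PROB\big(|M_b|>\lambda\sigma/\sqrt m\text{ for at least $l$ blocks}\big)\le2^s\lambda^{-2l}.
\]
In particular, their median exceeds $\lambda\sigma\sqrt{2s/n}$ in absolute value with probability at most $(2/\lambda)^s$.
\end{lemma}

\begin{proof}
Given the past, a block is large with probability at most $\lambda^{-2}$. Sum over the sets of $\lceil l\rceil$ blocks.
\end{proof}

The heart of the matter is that, outside an event of probability $e^{-k}$, a fraction $e^{-O(k)}$ of the subsamples is good for $\psi$.

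\begin{lemma}\label{lem:key}
Let $1\le k\le n$, let $\mathbf X=(X_1,\dots,X_{20n})$ be a $(\mu,\Sigma,0)$-sequence, and let $y$ be a candidate produced by one round of coin tossing. Put $\epsilon=\err(\psi,2\Sigma,2\sqrt{k/n})$. Then, with probability at least $1-e^{-k}$,
\begin{equation}\label{eq:key}
\PROB\big(\|y-\mu\|\le\epsilon\mid\mathbf X\big)\ge e^{-39k}.
\end{equation}
If independent copies of $G$ are added to the $n$ selected points before $\psi$ is applied, the same holds with $\epsilon=\err(\psi,3\Sigma,0)$.
\end{lemma}

\begin{proof}
Let $P$ be the law of $\mathbf X$ and $B$ the set on which \eqref{eq:key} fails. Suppose that $P(B)>e^{-k}$, and put $Q=P(\cdot\mid B)$. Let $\Q_0$ be the law of the experiment in which $\mathbf X\sim Q$ and the coins $\zeta_1,\dots,\zeta_{20n}\in\{0,1\}$ are fair. The event $E=\{\|y-\mu\|\le\epsilon\}$ has $\Q_0(E)<e^{-39k}$. We bias the coins, at a small cost in entropy, so that $E$ becomes likely.

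Let $P_i$ and $Q_i=f_iP_i$ be the conditional laws of $X_i$ given $X_1,\dots,X_{i-1}$ under $P$ and $Q$. Each $P_i$ has mean $\mu$ and covariance $\preceq\Sigma$. With $K_i=\KL(Q_i\|P_i)$, the chain rule gives
\[
\sum_i\E_QK_i=\KL(Q\|P)\le k.
\]
Since $x\log x-x+1\ge(x-1)^2/(2\max\{x,1\})$,
\begin{equation}\label{eq:f}
\int\frac{(f_i-1)^2}{\max\{f_i,1\}}\,dP_i\le2K_i.
\end{equation}

\emph{The biased coins.} Put $a_i=\min\{1,1/f_i\}$ and
\[
\alpha_i=\int a_i\,dQ_i=\int\min\{f_i,1\}\,dP_i.
\]
Call step $i$ \emph{idle} if $\alpha_i<1/2$. This is decided by $X_1,\dots,X_{i-1}$, and by Pinsker's inequality it implies $K_i>1/2$. Under the new law $\Q$ we keep $\mathbf X\sim Q$. Given $\mathbf X$, the coins are independent; $\zeta_i=0$ at idle steps, and at the other steps $\zeta_i=1$ with probability $a_i(X_i)/(2\alpha_i)$.

A coin with success probability $u$ has divergence at most $(2u-1)^2$ from a fair one. By \eqref{eq:f}, a step that is not idle therefore costs on average at most
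\[
\int\Big(\frac{a_i}{\alpha_i}-1\Big)^2dQ_i\le4\,\mathrm{Var}_{Q_i}(a_i)\le4\int(1-a_i)^2\,dQ_i\le8K_i.
\]
An idle step costs $\log2\le8K_i$. Hence $\KL(\Q\|\Q_0)\le8k$.

\emph{The selected points.} For $i>20n$ set $X_i=\mu$, $P_i=Q_i=\delta_\mu$, and use fair coins. Let $\tau_j$ be the time of the $j$-th head. At a step that is not idle, given all earlier points and coins, the probability of heads is exactly $1/2$. Given also that $\zeta_i=1$, the law of $X_i$ is
\[
\nu_i=\alpha_i^{-1}\min\{f_i,1\}P_i\le2P_i.
\]
Thus $\nu_i$ has covariance $\preceq2\Sigma$. For every $t$, by Cauchy--Schwarz and \eqref{eq:f},
\[
\Big|\int\inr{t,x-\mu}d\nu_i\Big|=\frac1{\alpha_i}\Big|\int(1-f_i)_+\inr{t,x-\mu}dP_i\Big|\le2\sqrt{2K_i}\,|\Sigma^{1/2}t|.
\]
So the mean of $\nu_i$ is $\mu+\Sigma^{1/2}h_i$ with $|h_i|^2\le8K_i$. The $\tau_j$ are stopping times of the filtration ${\cal H}_i=\sigma(X_1,\dots,X_{i-1},\zeta_1,\dots,\zeta_i)$. The point $X_{\tau_j}$ is ${\cal H}_{\tau_{j+1}}$-measurable, and its law given ${\cal H}_{\tau_j}$ is $\nu_{\tau_j}$. As $\E\sum_j|h_{\tau_j}|^2\le8k$, the sequence $(X_{\tau_j})_{j\le n}$ is a $(\mu,2\Sigma,2\sqrt{k/n})$-sequence under $\Q$. On it, $\psi$ has error at most $\epsilon$ with probability at least $3/4$.

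The expected number of idle steps is at most $2k\le2n$, so there are more than $16n$ of them with probability at most $1/8$. The first $4n$ steps that are not idle carry independent fair coins. By Hoeffding's inequality they yield fewer than $n$ heads with probability at most $\exp(-(n+1)^2/2n)\le e^{-2}$. Outside these two events $\tau_n\le20n$, and so
\[
\Q(E)\ge\tfrac34-\tfrac18-e^{-2}>\tfrac13.
\]

\emph{The Gaussian variant.} Write the added vectors as $\Sigma^{1/2}g_j$, with the $g_j$ standard Gaussian under $\Q_0$. Under $\Q$, shift $g_j$ by $-h_{\tau_j}$. This is a function of the first $20n$ points and coins, since $h_i=0$ for $i>20n$. The shift adds $\frac12\E\sum_j|h_{\tau_j}|^2\le4k$ to the divergence, and it makes $(X_{\tau_j}+\Sigma^{1/2}g_j)_{j\le n}$ a $(\mu,3\Sigma,0)$-sequence. Again $\Q(E)>1/3$.

In both cases the data-processing inequality gives
\[
13k<\Q(E)\log\frac1{\Q_0(E)}\le\KL(\Q\|\Q_0)+\log2\le12k+\log2,
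\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mart}]
Condition on the first $20n$ points and on the candidates. There are at most $e^{82k}$ functionals $t_{ab}$. By Lemma \ref{lem:mom} with $s=k$ and $\lambda=2e^{83}$, with probability at least $1-e^{-k}$ all of them satisfy
\[
|\wh m_{ab}-\inr{t_{ab},\mu}|\le\eta:=cR\sqrt{k/N}.
\]
Let $y^*$ be the candidate closest to $\mu$. The selection criterion is at most $\|y^*-\mu\|+\eta$ at $y^*$, hence also at $\wh\mu_N$. Testing with the functional that belongs to these two candidates gives $\|\wh\mu_N-y^*\|\le2\|y^*-\mu\|+2\eta$. Therefore
\[
\|\wh\mu_N-\mu\|\le3\|y^*-\mu\|+2\eta.
\]

By Lemma \ref{lem:key}, $\|y^*-\mu\|\le\err(\psi,2\Sigma,2\sqrt{k/n})$ except with probability
\[
e^{-k}+(1-e^{-39k})^L\le2e^{-k}.
\]
Also, $\|y_0-\mu\|$ obeys \eqref{eq:LM} except with probability $e^{-k}$, because $\E\|Y_{20n}\|\le2\E\|Y_N\|$. Since $4e^{-k}\le\delta$, Theorem \ref{thm:main} follows.

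For the upper bound in Theorem \ref{thm:mart}, drop $y_0$ and use the Gaussian variant. Both lemmas apply to $(\mu,\Sigma,0)$-sequences, and by scaling $\inf_\psi\err(\psi,3\Sigma,0)=\sqrt3\,\mm(n,\frac14)$. The lower bound follows from monotonicity in $\delta$ and from the Gaussian case.
\end{proof}

\begin{remark}
The estimator of Theorem \ref{thm:main} can be made deterministic. Around each of the $2^{20n}$ possible candidates take the smallest closed ball that contains a fraction $e^{-39k}$ of them. Choose disjoint balls greedily, in order of increasing radius, and keep their centres. There are at most $e^{39k}$ centres, and under \eqref{eq:key} one of them is within $5\epsilon$ of $\mu$.
\end{remark}

\section{Estimation with respect to structured norms}

It remains to supply procedures $\psi$. Split a $(\mu,\Sigma,\theta)$-sequence of length $n$ into $s$ blocks, and write the block averages as
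\[
\ol Z_b=\mu+M_b+T_b,
\]
where $M_b$ comes from the martingale differences and $T_b$ from the drift. Since $\|\Sigma^{1/2}h\|\le R|h|$, the average $\ol T=s^{-1}\sum_b\|T_b\|$ satisfies $\E\ol T\le2R\theta$. By Markov's inequality and Theorem \ref{thm:main}, Theorem \ref{thm:gauss} follows once we find, for $n\ge cp$, a procedure that does not depend on $\Sigma$ and satisfies
\begin{equation}\label{eq:goal}
\E\|\psi-\mu\|\lesssim v\sqrt{p/n}+\E\ol T.
\end{equation}

\subsection*{Unconditional norms}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(a)]
Take $s=4\lceil p\rceil$ and let $\psi$ be the coordinate-wise median of the $\ol Z_b$. Let $W_j$ be the $(s/4)$-th largest of $|M_{1j}|,\dots,|M_{sj}|$. At least $s/2$ blocks have $|M_{bj}+T_{bj}|\ge|\psi_j-\mu_j|$, and in at most $s/4$ blocks $|T_{bj}|$ exceeds four times its average. Hence
\[
|\psi_j-\mu_j|\le W_j+\frac4s\sum_b|T_{bj}|,
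\]
and so $\|\psi-\mu\|\le\|W\|+4\ol T$. Lemma \ref{lem:mom} gives $\PROB(W_j>\lambda\sqrt{\Sigma_{jj}/m})\le(4/\lambda)^{2p}$ for $\lambda\ge4$. Thus $(\E W_j^p)^{1/p}\le8\sqrt{\Sigma_{jj}/m}$, and $p$-concavity yields \eqref{eq:goal}.
\end{proof}

\subsection*{Schatten norms}

Here we need a matrix substitute for the vector of quantiles $W$. In this subsection $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|_\infty$ the spectral norm. Fix
\[
\eta=1/30,\qquad\kappa=\eta^2/32,\qquad s=\lceil2p/\kappa\rceil.
\]
Then $s\le65p/\eta^2$, so $s^{1/p}\le12/\eta$. Let $J:\R^D\to(\R^D)^s$ be the isometry $Jw=s^{-1/2}(w,\dots,w)$. For a tuple $y=(y_1,\dots,y_s)$ of symmetric matrices, let $[y]$ be the block-diagonal matrix that they form, and put
\[
\Phi_\beta(y)=\min\big\{\|[y]E\|_p:\ \|E-J\|_\infty\le\beta\big\}.
\]
Let $\psi$ minimize $\Phi_\eta(\ol Z_1-z,\dots,\ol Z_s-z)$ over symmetric matrices $z$.

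\begin{proof}[Proof of Theorem \ref{thm:gauss}(b)]
\emph{Step 1: $\Phi$ controls the error.} Suppose that $y_b-y_b'=\Delta$ for all $b$, and let $E=J+F$ and $E'=J+F'$ attain $\Phi_\eta(y)$ and $\Phi_\eta(y')$. Then
\[
E'^{\top}([y]-[y'])E=\Delta+F'^{\top}J\Delta+\Delta J^\top F+F'^{\top}([y]-[y'])F.
\]
The left side has norm at most $(1+\eta)(\Phi_\eta(y)+\Phi_\eta(y'))$. The right side has norm at least $(1-2\eta-\eta^2s^{1/p})\|\Delta\|_p\ge\|\Delta\|_p/2$. It follows that the minimizer $\psi$ exists and that
\[
\|\psi-\mu\|_p\le6\,\Phi_\eta(M+T),
\]
where $M=(M_b)$ and $T=(T_b)$.

\emph{Step 2: the drift.} Put $\beta=\eta/2$ and let $E$ attain $\Phi_\beta(M)$. At most $\beta^2s$ blocks have $\|T_b\|_p>\ol T/\beta^2$. If $\Pi$ is the projection onto the other blocks, then $\|\Pi E-J\|_\infty\le2\beta$. Hence
\[
\Phi_\eta(M+T)\le\|[M]\Pi E\|_p+\|[T]\Pi E\|_p\le\Phi_\beta(M)+2s^{1/p}\ol T/\beta^2.
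\]
Given the earlier blocks, the expectation of $M_b^2$ is $\preceq S:=\E G^2/m$, because $x\mapsto|xw|^2$ is a nonnegative quadratic form for each $w$. With $r=p/2$, \eqref{eq:goal} will therefore follow from
\begin{equation}\label{eq:Phi}
\E\,\Phi_\beta(M)^p\le c^r\Tr S^r.
\end{equation}
By enlarging $S$ slightly we may assume that it is invertible.

\emph{Step 3: duality.} Let $A=[M]^2$ and, for $\lambda>0$,
\[
U_\lambda=J^\top A(\lambda I+A)^{-1}J=\frac1s\sum_bM_b^2(\lambda I+M_b^2)^{-1}.
\]
We claim that if $K\succeq0$ satisfies $\lambda U_\lambda\preceq K+\beta^2\lambda I$ for all $\lambda>0$, then $\Phi_\beta(M)^2\le\|K\|_r$.

Indeed, $\Phi_\beta(M)^2$ is the minimum of $\|E^\top AE\|_r$ subject to $(E-J)^\top(E-J)\preceq\beta^2I$. This problem is convex, and $E=J$ is strictly feasible. By the minimax theorem and Lagrange duality,
\[
\Phi_\beta(M)^2=\sup_{W,\Lambda}\inf_E\Big\{\Tr(WE^\top AE)+\Tr\big(\Lambda(E-J)^\top(E-J)\big)-\beta^2\Tr\Lambda\Big\},
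\]
where $W,\Lambda\succeq0$ and $W$ lies in the unit ball of the norm dual to $\|\cdot\|_r$. It is enough to bound the infimum by $\Tr(WK)$. Adding $\varepsilon I$ to both matrices and letting $\varepsilon\to0$, we may assume that they are positive definite. Then $W=\sum_aw_aw_a^\top$ and $\Lambda=\sum_a\lambda_aw_aw_a^\top$ for some basis $(w_a)$ and numbers $\lambda_a>0$. The vectors $z=Ew_a$ can be chosen freely, and
\[
\min_z\big\{\inr{Az,z}+\lambda|z-Jw|^2\big\}=\inr{\lambda U_\lambda w,w}.
\]
So the infimum equals $\sum_a\inr{(\lambda_aU_{\lambda_a}-\beta^2\lambda_aI)w_a,w_a}\le\Tr(WK)$, as claimed.

Let $\Pi_\lambda$ be the spectral projection of $U_\lambda$ for eigenvalues above $\beta^2/2=4\kappa$, and set
\[
K=\Big(\sum_{\lambda\in2^{\mathbb Z}}\lambda^r\Pi_\lambda\Big)^{1/r}.
\]
The sum converges, as $\Pi_\lambda=0$ for large $\lambda$. Since $x^{1/r}$ is operator monotone, $K\succeq\lambda\Pi_\lambda$ for dyadic $\lambda$. For $\lambda/2<\lambda'\le\lambda$ we get
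\[
\lambda'U_{\lambda'}\preceq\lambda U_\lambda\preceq\lambda\Pi_\lambda+\tfrac12\beta^2\lambda I\preceq K+\beta^2\lambda'I.
\]
The claim now gives
\begin{equation}\label{eq:ranks}
\Phi_\beta(M)^p\le\sum_{\lambda\in2^{\mathbb Z}}\lambda^r\rank\Pi_\lambda.
\end{equation}

\emph{Step 4: counting eigenvalues.} Fix $\lambda$ and put $V_b=M_b^2(\lambda I+M_b^2)^{-1}$. Then $0\preceq V_b\preceq I$, and the conditional expectation of $V_b$ is $\preceq S/\lambda$. Let $t=\kappa2^{-1/\kappa}$. Let $Q_0$ be the spectral projection of $S/\lambda$ for $(t/4,\infty)$, and for $i\ge1$ let $Q_i$ be the one for $(4^{-i-1}t,4^{-i}t]$. For $i\ge1$, let $P_{bi}$ be the spectral projection of $Q_iV_bQ_i$ for eigenvalues above $\kappa2^{-i}$. Let $\Gamma_i$ be the span of the eigenvectors of $s^{-1}\sum_bP_{bi}$ with eigenvalues above $\kappa$; it lies in the range of $Q_i$.

Take a unit vector $w$ orthogonal to the range of $Q_0$ and to all the $\Gamma_i$, and put $w_i=Q_iw$. Splitting $w_i=P_{bi}w_i+(w_i-P_{bi}w_i)$ gives
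\[
|V_b^{1/2}w|\le\Big(\sum_{i\ge1}|P_{bi}w_i|^2\Big)^{1/2}+\sum_{i\ge1}\sqrt{\kappa2^{-i}}\,|w_i|.
\]
The second term is at most $\sqrt\kappa$, and the square of the first has average at most $\kappa$ over $b$. Thus $\inr{U_\lambda w,w}\le4\kappa$, and
\[
\rank\Pi_\lambda\le\rank Q_0+\sum_{i\ge1}\dim\Gamma_i.
\]

The conditional expectation of $P_{bi}$ is $\preceq\pi_iQ_i$, where $\pi_i=2^{-1/\kappa-i}$. Following Ahlswede and Winter \cite{AW}, apply the Golden--Thompson inequality $s$ times on the range of $Q_i$:
\[
\E\Tr\exp\Big(\log(1/\pi_i)\sum_bP_{bi}\Big)\le2^s\rank Q_i.
\]
Hence $\E\dim\Gamma_i\le2^s\pi_i^{\kappa s}\rank Q_i\le4^{-ip}\rank Q_i$. In terms of the eigenvalues $x_1,\dots,x_D$ of $4S/t$, this shows that
\[
\E\rank\Pi_\lambda\le\sum_a\min\{1,(x_a/\lambda)^{2r}\}.
\]
Inserting this in \eqref{eq:ranks} and summing two geometric series gives $\E\,\Phi_\beta(M)^p\le4\sum_ax_a^r$, which is \eqref{eq:Phi}.
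\end{proof}

\subsection*{Symmetric norms}

Now $\Sigma=I$, and $\|\cdot\|_p$ is the $\ell_p$ norm. Let $w^*$ be the decreasing rearrangement of $(|w_j|)$. Splitting the coordinates into $j$ groups shows that $\E\sum_{i\le j}G_i^*\gtrsim j\sqrt{\log(ed/j)}$. Symmetric norms are monotone under weak majorization, and $\|\E G^*\|\le\E\|G\|$. Hence
\begin{equation}\label{eq:maj}
\sum_{i\le j}w_i^*\lesssim j\sqrt{\log(ed/j)}\ \text{ for all }j\quad\Longrightarrow\quad\|w\|\lesssim\E\|G\|.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sym}]
The term $H_N$ is sensitive to constant factors in $N$, so we obtain it from the whole sample. Let $z$ be the coordinate-wise median of $X_1,\dots,X_N$. Then
\[
|z_j-\mu_j|^q\le\sum_{|I|=q/2}\prod_{i\in I}(X_{ij}-\mu_j)^2,
\]
so $\E\|z-\mu\|_q^q\le2^qd$. For small $c_0$ we have $(2/\delta)^{1/q}\le3$, and so $\|z-\mu\|_q\le6d^{1/q}$ with probability at least $1-\delta/2$. On this event, the vector $x$ that retains the entries of $z-\mu$ larger than $12$ in absolute value has $\|x\|\le6H_N$. If $N$ is bounded by an absolute constant, \eqref{eq:maj} handles the other entries and $z$ is the required estimator. So assume that $N$ is large, and let $n=\lfloor N/40\rfloor$.

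Consider the auxiliary norm
\[
\|w\|'=\min_{w=u+u'}\Big\{\|u\|+\rho\,\frac{e^{2n}}d\|u'\|_1\Big\}\le\|w\|.
\]
We show that $\mm(n,\frac14)\lesssim\rho$ for this norm, using in each coordinate the interval construction of \cite{DLLO}.

Fix a coordinate $j$ of a $(\mu,I,0)$-sequence. For $s\le n$ let $\wh m_s$ be its median-of-means with $s$ blocks, and let $I_s$ be the interval with centre $\wh m_s$ and radius $a\sqrt{s/n}$, where $a=2\sqrt2e^2$. By Lemma \ref{lem:mom}, $\PROB(\mu_j\notin I_s)\le e^{-2s}$. Choose $\psi_j$ in $I_s\cap\dots\cap I_n$, for the least $s$ that makes this set nonempty. Let $S_j-1$ be the largest $s$ with $\mu_j\notin I_s$, or zero if there is none. Then $\E e^{S_j}\le5$.

If $S_j\le n$, the error $|\psi_j-\mu_j|$ is at most $2a\sqrt{S_j/n}$; collect these errors in a vector $u$. If $S_j=n+1$, then $|\wh m_n-\mu_j|>a$ and the error is at most $2|\wh m_n-\mu_j|$; collect these in $u'$. Lemma \ref{lem:mom} gives $\PROB(|\wh m_n-\mu_j|>\lambda a)\le e^{-2n}\lambda^{-n}$ for $\lambda\ge1$, so $\E\|u'\|_1\le4ade^{-2n}$. With probability at least $3/4$, therefore,
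\[
\sum_je^{S_j}\le40d\qquad\text{and}\qquad\|u'\|_1\le32ade^{-2n}.
\]
The first inequality gives $S_j^*\le\log(40d/j)$, and \eqref{eq:maj} yields $\|u\|\lesssim\rho$. Thus $\|\psi-\mu\|'\lesssim\rho$.

By Theorem \ref{thm:mart} there is an estimator $y$ such that, with probability at least $1-\delta/2$,
\[
y-\mu=u+u',\qquad\|u\|\lesssim\rho,\qquad\|u'\|_1\lesssim de^{-2n}.
\]
Let $\wh\mu_N$ be the coordinate-wise projection of $y$ onto the box $z+[-12,12]^d$. Considering separately the coordinates in which the box does and does not contain $\mu$, we find
\[
|\wh\mu_{N,j}-\mu_j|\le|u_j|+w_j+2|x_j|,\qquad w_j=\min\{|u_j'|,24\}.
\]
Finally,
\[
\sum_{i\le j}w_i^*\lesssim\min\{j,de^{-2n}\}\lesssim j\sqrt{\log(ed/j)/n},
\]
as one sees by comparing $\log(d/j)$ with $n$. So $\|w\|\lesssim\rho$ by \eqref{eq:maj}, and $\|\wh\mu_N-\mu\|\lesssim\rho+H_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
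For $\ell_p$ we have $R=d^{(1/p-1/2)_+}$ and $\E\|G\|\asymp d^{1/\bar p}\sqrt{\bar p}$, where $\bar p=\min\{p,\log(ed)\}$. If $d<2^q$, then $H_N=0$ and $d^{1/s}\sqrt s\asymp\E\|G\|$. Suppose that $d\ge2^q$. If $p<q$, then again $d^{1/s}\sqrt s\asymp\E\|G\|$, and $H_N\le2^{1-q/p}d^{1/p}\lesssim\E\|G\|/\sqrt N$. If $p\ge q$, then $H_N=d^{1/q}\asymp d^{1/s}\sqrt{s/N}$. This dominates $\E\|G\|/\sqrt N$, because $d^{1/s}\sqrt s$ decreases for $s\le2\log d$. Now apply Theorem \ref{thm:sym}.
\end{proof}

\subsection*{Large samples}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Let ${\cal T}\ni0$ be a $\frac12$-net of ${\cal B}^\circ$ in the dual norm with $|{\cal T}|\le5^d$, so that $\|x\|\le2\max_{t\in{\cal T}}|\inr{t,x}|$. By the majorizing measures theorem \cite{Tal}, each $t\in{\cal T}$ is a sum $\sum_{l=1}^{l_1}\Delta_lt$, where $2^{l_1}\le5d$, the link $\Delta_lt$ takes at most $4^{2^l}$ values, and
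\[
\sum_l2^{l/2}|\Delta_lt|\lesssim\E\|G\|.
\]
Given a $(\mu,I,0)$-sequence of length $n\ge5d$, estimate each $\inr{\Delta_lt,\mu}$ by the median-of-means with $2^l$ blocks, and add the estimates to obtain $\wh m(t)$. By Lemma \ref{lem:mom} with $\lambda=32$, with probability at least $3/4$,
\[
\max_{t\in{\cal T}}|\wh m(t)-\inr{t,\mu}|\lesssim\E\|G\|/\sqrt n.
\]
A minimizer of $y\mapsto\max_t|\wh m(t)-\inr{t,y}|$ then has error $\lesssim\E\|G\|/\sqrt n$. Theorem \ref{thm:mart} completes the proof.
\end{proof}

\section{Lower bounds}

We first show that the term $H_N$ cannot be avoided.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sym}]
Gaussian data give $\epsilon^*\gtrsim\rho$. Let $x\ne0$ be as in the definition of $H_N$. To each $j$ with $x_j\neq0$ assign its own group of $\lfloor|x_j|^q\rfloor\ge\frac45|x_j|^q$ coordinates, and put $\pi_j=|x_j|^{-2}\le1/4$. Give every coordinate an independent uniform sign $\omega$. Given the signs, let the coordinates of $X$ be independent. One in group $j$ equals $\omega|x_j|/2$ with probability $1-\pi_j$ and $-\omega|x_j|/2$ otherwise, and unassigned coordinates are zero. The covariance is $\preceq I$, and the mean of such a coordinate has sign $\omega$ and modulus at least $|x_j|/4$.

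The Bayes error for guessing one sign in group $j$ from $N$ observations is at least
\[
\frac12\binom N{\lfloor N/2\rfloor}\pi_j^{\lceil N/2\rceil}(1-\pi_j)^{\lfloor N/2\rfloor}\ge\frac12|x_j|^{-q}.
\]
Let $\chi_j$ indicate that the estimator has a wrong sign somewhere in group $j$. By independence of the coordinates, $\E\chi_j\ge1-e^{-2/5}>0.32$. The variable $W=\|(\chi_jx_j)_j\|$ satisfies $W\le\|x\|$ and, by Jensen's inequality, $\E W\ge0.32\|x\|$. Hence $\PROB(W\ge\|x\|/20)>1/4$. By symmetry of the norm the error is at least $W/4$, so $\epsilon^*(N,\frac14)\ge\|x\|/80$.
\end{proof}

For Theorem \ref{thm:lower}(b) we need observations that have a long mean and a small covariance, yet carry little information. Restrictions of a low-degree polynomial to random lines do this. The points of a random line are pairwise independent, while the values on it are determined by a few of them. These are the two facts behind the local decoding of Reed--Muller codes \cite{BF}.

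\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
\emph{Parameters.} Let $h=\lceil2/\gamma\rceil$. The hypothesis implies $2\le h\le3/\gamma\le\log d$. Let $Q$ be the largest power of two with $Q^h\le d$. Let $r\ge1$ be the least integer with
\[
m:=\binom{r+h}h>N(r+1).
\]
By minimality, $r^h/h!\le\binom{r+h-1}h\le Nr$. Hence $m\le N(r+h)$ and $r\le hN^{1/(h-1)}$. Since $\frac1h-\frac{1-\gamma}{h-1}\ge h^{-2}\ge\gamma^2/9$,
\begin{equation}\label{eq:Q}
\frac Q{r+h}\ge\frac{d^{1/h}}{4hN^{1/(h-1)}}\ge\frac{d^{\gamma^2/9}}{4h}\ge8.
\end{equation}

\emph{The norm.} Let $\F$ be the field with $Q$ elements and $\chi:\F\to\{-1,1\}$ a nontrivial additive character. Let ${\cal W}$ be the $m$-dimensional space of polynomials over $\F$ in $h$ variables of degree at most $r$. Index $Q^h$ of the coordinates of $\R^d$ by $\F^h$, and for $f\in{\cal W}$ define the unit vector
\[
u_f=Q^{-h/2}\sum_{x\in\F^h}\chi(f(x))e_x.
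\]
Put $\|z\|=\max\{\max_f|\inr{z,u_f}|,\ |z|/\sqrt d\}$. Then
\begin{equation}\label{eq:width}
\E\|G\|\le\sqrt{2\log(2Q^m)}+1\le3\sqrt{N(r+h)\log Q}.
\end{equation}

\emph{The distributions.} For $f\in{\cal W}$ and independent uniform $A,B\in\F^h$, let
\[
X=Q^{(h-1)/2}\sum_{\tau\in\F}\chi(f(A+\tau B))\,e_{A+\tau B}.
\]
The points $A+\tau B$ are uniform and pairwise independent. Hence $X$ has mean $\mu_f=\sqrt Q\,u_f$, and its covariance on the coordinates in use is $I-u_fu_f^\top\preceq I$.

\emph{The error.} Let $f$ be uniform in ${\cal W}$, and condition on the $N$ pairs $(A,B)$. Vanishing on a line imposes at most $r+1$ linear conditions, so some nonzero $g\in{\cal W}$ vanishes on all $N$ lines. For $a\in\F$, the polynomial $f+ag$ is uniform in ${\cal W}$ and produces the same sample as $f$. As $g$ is not constant, the Schwartz--Zippel lemma gives, for each $a_0\in\F$,
\[
\frac1Q\sum_{a\in\F}\inr{u_{f+a_0g},u_{f+ag}}^2=\frac{|\{(x,x'):g(x)=g(x')\}|}{Q^{2h}}\le\frac rQ\le\frac18.
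\]
So for at least half of the values $a$ the inner product is at most $1/2$. For these, testing with $u_{f+a_0g}$ gives $\|\mu_{f+a_0g}-\mu_{f+ag}\|\ge\sqrt Q/2$. Consequently an open ball of radius $\sqrt Q/4$ contains $\mu_{f+ag}$ for at most half of the values $a$. Every estimator thus errs by at least $\sqrt Q/4$ with probability at least $1/2$. By \eqref{eq:Q}, \eqref{eq:width} and $h\log Q\le\log d$,
\[
\frac{\sqrt Q/4}{\E\|G\|/\sqrt N}\ge\frac1{12}\sqrt{\frac Q{(r+h)\log Q}}\ge\frac{d^{\gamma^2/18}}{24\sqrt{\log d}}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:gauss}(a) does not extend to a Gaussian rate for all norms of finite cotype. Take $\gamma=1/2$ and $N=\lfloor\sqrt d\rfloor$. Extend the norm above to $\mathbb C^d$ by the same formula, and interpolate it with the Euclidean norm by the complex method with parameter $\vartheta=1/50$. The new norm satisfies Clarkson's inequality with exponent $2/\vartheta$, so it has cotype $100$ with an absolute constant. It lies between $\|z\|$ and $\|z\|^{1-\vartheta}|z|^\vartheta$. Hence the error does not decrease, while $\E\|G\|$ grows by a factor of at most $cd^{1/100}$. A polynomial gap remains.
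\end{remark}

Finally, we show that no sample size makes up for an unknown covariance.

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
Let
\[
l=\Big\lfloor\frac{\log d}{40\log\log d}\Big\rfloor,\qquad\pi_0=\frac1{N\log d},\qquad\pi_1=\frac lN.
\]
Under $P_0$ the coordinates of $X$ are independent Bernoulli variables with parameter $\pi_0$. Under $P_j$, $1\le j\le d$, the parameter of the $j$-th coordinate is changed to $\pi_1$. For all these laws,
\[
\E\|G\|_\infty\le\sqrt{\pi_1}+\sqrt{2\pi_0\log(2d)}\le3\sqrt{l/N}.
\]

Let $S_j$ be the number of ones observed in coordinate $j$. The likelihood ratio $\Lambda_j=dP_j^N/dP_0^N$ is a function of $S_j$, and it is at most $(l\log d)^{S_j}$. Thus $\Lambda_j'=\Lambda_j\mathbf 1_{\{S_j\le10l\}}\le\sqrt d$. Under $P_0^N$ the $\Lambda_j'$ are independent, with mean $P_j^N(S_j\le10l)\ge0.9$ and variance at most $\sqrt d$. Therefore
\[
\E_0\Big|\frac1d\sum_j\Lambda_j-1\Big|\le0.2+d^{-1/4}<1.
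\]
So $P_0^N$ and $d^{-1}\sum_jP_j^N$ are at total variation distance less than $1/2$. The mean of each $P_j$ is at distance $\pi_1-\pi_0\ge l/(2N)$ from that of $P_0$. Under one of the $d+1$ laws, the error is then at least
\[
\frac l{4N}\ge\frac{\sqrt l}{12}\cdot\frac{\E\|G\|_\infty}{\sqrt N}
\]
with probability greater than $1/4$.
\end{proof}

\end{document}
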